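\documentclass[a4paper,12pt]{amsart}
\usepackage{amscd,amssymb}

\title[The horospherical covering of a cotangent bundle]
{A short construction of the horospherical covering of a cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\ab}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\lv}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\tor}{\mathfrak t}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ru}[1]{#1_{\mathrm{u}}}
\newcommand{\itimes}[1]{*_{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
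\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
Let a connected reductive group act on a smooth variety~$X$. By a
theorem of Vinberg, Timashev and Zhgoon, $T^{*}X$ has an equivariant
symplectic rational Galois covering by the cotangent bundle of a
variety of horospheres in~$X$, and the Galois group is the little Weyl
group of~$X$. We give a short proof, valid for every~$X$. It rests on
the classical local structure theorem, an elementary lemma on roots,
and dimension counts.
\end{abstract}

\maketitle

\section*{Introduction}

The action of a connected reductive group $G$ on a smooth variety $X$
lifts to a Hamiltonian action on~$T^{*}X$. This action is easy to
describe when $X=G/S\times C$, where $S$ contains a maximal unipotent
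subgroup and $G$ acts trivially on~$C$. Up to a finite covering and
birational equivalence, there are no other cases. The model that
covers $T^{*}X$ comes from a family of \emph{horospheres} in~$X$, i.e.,
of orbits of maximal unipotent subgroups of~$G$.

The subject starts with the work of F.~Knop \cite{K1}, \cite{K2} on the
moment map of~$T^{*}X$, where the little Weyl group $W_X$ was
introduced. For quasiaffine~$X$, E.~B.~Vinberg \cite{V} found an
equivariant symplectic rational Galois covering
$T^{*}Y\dashrightarrow T^{*}X$, with $Y$ the variety of generic
horospheres.

D.~A.~Timashev \cite[Theorem~4]{T} went beyond the quasiaffine case by
using smaller horospheres. They are the translates of generic orbits of
the unipotent radical of $BM$, where $B$ is a Borel subgroup and $M$ is
a Levi subgroup attached to~$X$. The arXiv text of \cite{T} states the
theorem for all~$X$, but the construction needs $BM$ to be a subgroup,
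and this can fail (Example~\ref{sl3}). V.~S.~Zhgoon \cite{Z1}, see also
\cite{Z2}, noted that the result of \cite{T} covers only a certain
class of varieties. He settled the general case with a family of
horospheres constructed in a Bia{\l}ynicki-Birula cell.

The purpose of this note is to prove the general theorem
(Theorem~\ref{cover}) by a shorter route. We choose a parabolic
subgroup $Q$ with Levi subgroup $M$, subject to one sign condition on
roots, and take the $\Ru{Q}$-orbits through the cross-section given by
the classical local structure theorem. A lemma of a few lines
(Lemma~\ref{roots}) shows that these orbits are horospheres and leads
to their stabilizers. Two dimension counts then produce the covering.
We need no Bia{\l}ynicki-Birula cells, induced nilpotent orbits or
structure theory of horospherical subgroups. The refined local
structure theorem and the description of the image of the moment map,
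which precede the covering theorem in \cite{T}, follow from it here.

Several ideas are borrowed. The correspondence between the two
cotangent bundles is Vinberg's. The use of $\Ru{Q}$-orbits, the
comparison of free $\Ru{Q}$-actions on the two sides, and the way the
Galois group is identified through a Guillemin--Sternberg cross-section
\cite{GS} come from \cite{T}. Working with a parabolic that need not
contain $B$ is an idea of Zhgoon. We claim novelty for the proof only,
not for the theorem or the family of horospheres, and we use no result
of \cite{V}, \cite{T}, \cite{Z1} or \cite{Z2}.

In Section~\ref{local} we recall the local structure theorem and the
definition of~$W_X$, and choose~$Q$. The variety of horospheres is
constructed in Section~\ref{horo}. In Section~\ref{polar} we compare
$T^{*}X$ and $T^{*}Y$ with the polarized cotangent bundle.
Section~\ref{covering} contains the main theorem and two corollaries.

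\section*{Notation and conventions}

The base field $\kk$ is algebraically closed of characteristic zero,
$G$ is a connected reductive group, and $X$ is a smooth irreducible
$G$-variety. Gothic letters denote Lie algebras. We write $\Ru{K}$ for
the unipotent radical of a group~$K$, $\xi x$ for the velocity of
$\xi\in\g$ at~$x$, and $N^{*}H$ for the conormal bundle of a smooth
subvariety $H\subseteq X$. The quotient $(G\times V)/K$ is denoted by
$G\itimes{K}V$, and its points by $g*v$.

We fix a maximal torus and a Borel subgroup $T\subseteq B$. Positive
roots are those of~$B$, and a superscript minus marks the opposite
parabolic. The trace form of a faithful representation identifies
$\g^{*}$ with $\g$ and $\tor^{*}$ with~$\tor$. It is positive definite
on the rational span $\tor_{\mathbb Q}$ of the cocharacters.

The moment map $\Phi:T^{*}X\to\g$ is given by
$(\Phi(\alpha),\xi)=\langle\alpha,\xi x\rangle$ for $\alpha\in
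T^{*}_xX$. The symplectic form is $d\ell_X$, where $\ell_X$ is the
tautological $1$-form on~$T^{*}X$. For another variety $Y$ we write
$\Phi_Y$ and~$\ell_Y$. A \emph{rational Galois covering} is a dominant
rational map inducing a finite Galois extension of function fields.

We often use the fact that, in characteristic zero, a bijective
morphism of smooth irreducible varieties is an isomorphism.

\section{Local structure and adapted parabolics}\label{local}

\subsection{}\label{classical}

Our starting point is the local structure theorem of Brion--Luna--Vust
\cite{BLV} and Grosshans \cite{Gr}, in the following form. Let
$P\supseteq B$ be the stabilizer of the generic $B$-orbits in~$X$, and
let $L\supseteq T$ be its Levi subgroup.

\begin{theorem}[{\cite[2.3]{K1}, \cite[\S2]{K2}}]\label{lst}
There exist a closed subgroup $L_0$ with $[L,L]\subseteq L_0\subseteq
L$ and a locally closed subvariety $C\subseteq X$, fixed pointwise
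by~$L_0$, such that for $A=L/L_0$ the map
\[
\Ru{P}\times A\times C\longrightarrow X,\qquad (u,a,c)\mapsto uac,
\]
is an open embedding.
\end{theorem}

The variety $C$ is smooth and irreducible, and may be replaced by any
nonempty open subset. Let $T_0$ be the identity component of $T\cap
L_0$, and let $\ab$ be the orthogonal complement of $\tor_0$ in~$\tor$.
Then $\lv=\ab\oplus\lv_0$. The centralizer $M=Z_G(\ab)$ is a Levi
subgroup containing~$L$, and its roots are the roots of $G$ that lie
in~$\tor_0$. For $c\in C$, Theorem~\ref{lst} gives an isomorphism of
$T_0$-modules
\begin{equation}\label{tangent}
\Ru\p\oplus\ab\oplus T_cC\xrightarrow{\ \sim\ }T_cX,\qquad
(\eta,\xi,v)\mapsto\eta c+\xi c+v,
\end{equation}
and $T_0$ acts trivially on $\ab\oplus T_cC$.

Fix a general point $c\in C$. For $\lambda\in\ab$, let
$\alpha_\lambda\in T^{*}_cX$ be the covector that vanishes on $\Ru\p
c+T_cC$ and satisfies $\langle\alpha_\lambda,\xi
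c\rangle=(\lambda,\xi)$ for $\xi\in\ab$. Let $\I$ be the integral
closure of $\Phi^{*}\kk[\g]^G$ in $\kk[T^{*}X]$, or equivalently in
$\kk(T^{*}X)$. The map $\lambda\mapsto\alpha_\lambda$ induces a
morphism $\ab\to\Spec\I$. It is the quotient by a subgroup of the
finite group $N_G(\ab)/M$, and this subgroup is the \emph{little Weyl
group} $W_X$ \cite[\S6]{K1}. We use this only as a definition: that
the morphism is such a quotient will be proved again below.

\subsection{}

A root lying in $\ab$ is not a root of~$M$. So, for any parabolic $Q$
with Levi subgroup~$M$, either this root or its negative is a root
of~$\Ru{Q}$.

\begin{definition}
A parabolic subgroup $Q$ with Levi subgroup $M$ is \emph{adapted} if
every positive root lying in $\ab$ is a root of~$\Ru{Q}$.
\end{definition}

Adapted parabolics exist. Project a strictly dominant element of
$\tor_{\mathbb Q}$ orthogonally to~$\ab$. The positive roots lying in
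$\ab$ are positive on this projection. Move it slightly, to a point
$h\in\ab\cap\tor_{\mathbb Q}$ on which only the roots of $M$ vanish.
The roots $\delta$ with $(\delta,h)\ge0$ define an adapted parabolic.

If $BM$ is a subgroup, then it is an adapted parabolic. This is not
always so.

\begin{example}\label{sl3}
Let $G=SL_3$, $L_0=\{\diag(t,1,t^{-1})\}$, and $X=G/\Ru{B}^{-}L_0$.
Then $P=B$, and $\ab$ is spanned by $\diag(1,-2,1)$. The only positive
root of $M$ is the highest root of~$G$. It is not simple, so $BM$ is
not a subgroup. No root lies in~$\ab$, and both parabolics with Levi
subgroup $M$ are adapted.
\end{example}

From now on $Q$ is a fixed adapted parabolic. For a $T_0$-module $V$
and $\beta\in\tor_0$, denote by $V_\beta$ the subspace of
weight~$\beta$. Adaptedness enters the proof only through the next
lemma.

\begin{lemma}\label{roots}
Let $\beta$ be zero or a root of~$M$.
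\begin{enumerate}
\item[(a)] If $\beta\ge0$, then $(\Ru\q)_\beta\subseteq\Ru\p$.
\item[(b)] If $\beta<0$, then $(\Ru\p)_\beta\subseteq\Ru\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be a root occurring in the left-hand side. Then
$\chi=\delta-\beta$ lies in~$\ab$, and $\delta\ne\beta$ in both cases.
Moreover $\chi$ is a root. This is clear if $\beta=0$, and otherwise it
follows from $(\delta,\beta)=(\beta,\beta)>0$. Since $\delta$ and
$\chi$ agree on the centre of~$\m$,
\[
\delta\text{ is a root of }\Ru{Q}\iff
\chi\text{ is a root of }\Ru{Q}\iff\chi>0.
\]
In case (a) we get $\delta=\beta+\chi>0$. As $\delta$ is not a root of
$M\supseteq L$, it is a root of~$\Ru{P}$. In case (b) we have
$\chi=\delta-\beta>0$, so $\delta$ is a root of~$\Ru{Q}$.
\end{proof}

\subsection{}

Let $\ab^{\pr}$ be the set of $\lambda\in\ab$ such that
$Z_G(\lambda)=M$ and
\begin{equation}\label{principal}
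g\lambda\in\ab\implies g\in N_G(\ab)\qquad(g\in G).
\end{equation}
Two $G$-conjugate elements of $\tor$ are conjugate under the Weyl
group~$W$. Hence $\ab^{\pr}$ is the complement in $\ab$ of finitely
many proper subspaces: the kernels of the roots that do not vanish
on~$\ab$, and the spaces $\ab\cap w\ab$ with $w\in W$, $w\ab\ne\ab$.

Let $\pi:\g\to\ab$ be the orthogonal projection. It is
$N_G(\ab)$-equivariant, and its restriction to $\q$ is $Q$-invariant.
Put
\begin{align*}
\m^{\pr}&=\{\mu\in\m\mid\pi(\mu)\in\ab^{\pr},\
\ad\mu\text{ is invertible on }\m^{\perp}\},\\
\q^{\pr}&=\m^{\pr}+\Ru\q.
\end{align*}
The set $\m^{\pr}$ is open in~$\m$, is $N_G(\ab)$-stable, and
contains~$\ab^{\pr}$. The following facts are standard.

\begin{lemma}\label{slice}
\textup{(a)} The map $G\itimes{M}\m^{\pr}\to\g$, $g*\mu\mapsto g\mu$,
is \'etale.

\textup{(b)} The map $\Ru{Q}\times\m^{\pr}\to\q^{\pr}$,
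$(u,\mu)\mapsto u\mu$, is an isomorphism. It sends
$\Ru{Q}\times\{\mu\}$ onto $\mu+\Ru\q$.
\end{lemma}

\begin{proof}
(a) The differential at $e*\mu$ is the bijection
$\m^{\perp}\oplus\m\to\g$, $(\xi,\nu)\mapsto[\xi,\mu]+\nu$.

(b) The stabilizer of $\mu$ in $\Ru{Q}$ has zero Lie algebra, so it is
trivial. Thus $\Ru{Q}\mu$ is open in $\mu+\Ru\q$. It is also closed,
being an orbit of a unipotent group in an affine variety. So the map is
bijective.
\end{proof}

\section{Degenerate horospheres}\label{horo}

\subsection{}

The group $R=\Ru{Q}(M\cap P^{-})$ is a parabolic subgroup of~$G$. Its
Levi subgroup is $L$, and $\Ru{R}=\Ru{Q}(M\cap\Ru{P}^{-})$. Put
\[
S=\Ru{R}L_0,\qquad Y=G/S\times C,\qquad H_c=\Ru{Q}c\quad(c\in C).
\]
Then $S$ contains a maximal unipotent subgroup of $G$ that
contains~$\Ru{Q}$, and
\[
R=LS,\qquad\q=\s\oplus\ab\oplus(\m\cap\Ru\p),\qquad
\s^{\perp}=\ab+\Ru\rr.
\]
Since $R$ and $P$ have the same Levi subgroup,
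\[
\dim Y=\dim\Ru{P}+\dim A+\dim C=\dim X.
\]

\begin{lemma}\label{infinitesimal}
For every $c\in C$ we have $\{\xi\in\q\mid\xi c\in\Ru\q c\}=\s$.
\end{lemma}

\begin{proof}
The left-hand side is a $T_0$-submodule containing $\Ru\q$ and~$\lv_0$.
Let $\xi\in\m$ be a root vector for a negative root~$\beta$. By
\eqref{tangent} and Lemma~\ref{roots}(b),
\[
\xi c\in(T_cX)_\beta=(\Ru\p)_\beta\,c\subseteq\Ru\q c.
\]
So the left-hand side contains~$\s$.

It remains to show that it contains no nonzero weight vector $\xi$ of
$\ab\oplus(\m\cap\Ru\p)$. The weight $\beta$ of such a vector is zero
or a positive root of~$M$. If $\xi c\in\Ru\q c$, then $\xi c=\eta c$
for some $\eta\in(\Ru\q)_\beta$, and $\eta\in\Ru\p$ by
Lemma~\ref{roots}(a). Now \eqref{tangent} gives
$\xi=\eta\in\m\cap\Ru\q=0$.
\end{proof}

\begin{proposition}\label{family}
Each $H_c$ is a horosphere. For $g\in G$ and $c,c'\in C$, the equality
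$gH_c=H_{c'}$ holds if and only if $g\in S$ and $c=c'$. Thus
$(gS,c)\mapsto gH_c$ identifies $Y$ with a $G$-stable family of
horospheres.
\end{proposition}

\begin{proof}
By Lemma~\ref{infinitesimal}, $H_c$ is open in the irreducible variety
$Sc=\Ru{R}c$. Since $\Ru{Q}$ is normal in~$S$, all $\Ru{Q}$-orbits in
$Sc$ are then open. Hence $H_c=Sc$. In particular, $H_c$ is an orbit of
a maximal unipotent subgroup of~$G$.

Next we show that
\begin{equation}\label{conormal}
\overline{\Phi(N^{*}H_c)}=\s^{\perp}.
\end{equation}
The left side lies in the right side because $S$ preserves~$H_c$. By
Lemma~\ref{infinitesimal}, the map $\q/\s\to T_cX/\Ru\q c$ is
injective. Its transpose, the map $N^{*}_cH_c\to\s^{\perp}/\Ru\q$
induced by~$\Phi$, is therefore surjective. So for each
$\mu\in\ab+(\m\cap\Ru\p^{-})$ there is $\alpha\in N^{*}_cH_c$ with
$\Phi(\alpha)\in\mu+\Ru\q$. A general $\mu$ lies in~$\m^{\pr}$, and
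then $\Phi(\Ru{Q}\alpha)=\mu+\Ru\q$ by Lemma~\ref{slice}(b). This
proves \eqref{conormal}.

Suppose that $gH_c=H_{c'}$. By \eqref{conormal}, $g$ preserves
$\s^{\perp}$, and hence its set of nilpotent elements~$\Ru\rr$. So
$g\in R=LS$, and we may assume that $g\in L$. Then $gc$ is fixed
by~$T_0$, and $gc=uc'$ for some $u\in\Ru{Q}$. Both $T_0$ and
$u^{-1}T_0u$ are maximal tori in the stabilizer of $c'$ in $T_0\Ru{Q}$,
so they are conjugate under $(\Ru{Q})_{c'}$. Multiplying $u$ on the
right by an element of $(\Ru{Q})_{c'}$, we may assume that $u$
normalizes~$T_0$. As $T_0\cap\Ru{Q}$ is trivial, $u$ then
centralizes~$T_0$. Lemma~\ref{roots}(a) with $\beta=0$ gives
$u\in\Ru{P}$. By Theorem~\ref{lst}, the equality $gc=uc'$ forces $c=c'$
and $g\in L_0$.
\end{proof}

\subsection{}

Put $Z=Q/S\times C\subseteq Y$. Then $Y=G\itimes{Q}Z$, the group
$\Ru{Q}$ acts trivially on~$Z$, and
\begin{equation}\label{dimZ}
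\dim X-\dim Z=\dim Y-\dim Z=\dim\Ru{Q}.
\end{equation}

By generic smoothness, the action map $Q\times C\to\overline{QC}$ is
smooth and surjective over some smooth dense open subset $D$ of
$\overline{QC}$. Taking the union of the translates of~$D$, we make it
$Q$-stable. Replace $C$ by its nonempty open subset $C\cap D$, so that
$D=QC$.

By Proposition~\ref{family}, the projection $Q\times C\to Z$ is
constant on the fibres of the smooth surjection $Q\times C\to D$. It
therefore descends to a $Q$-equivariant morphism
\[
\rho:D\longrightarrow Z,\qquad qc\mapsto(qS,c).
\]
This morphism is smooth and surjective, because $Q\times C\to Z$ is.
Its fibres $qH_c$ are the $\Ru{Q}$-orbits in~$D$. Hence $\Ker
d_x\rho=\Ru\q x$ for all $x\in D$.

\section{The polarized cotangent bundle}\label{polar}

\subsection{}

The conormal bundles in $X$ of the fibres of $\rho$ form a vector
bundle over~$D$,
\[
\N=\{\alpha\in T^{*}_xX\mid x\in D,\ \Phi(\alpha)\in\q\}.
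\]
By \eqref{dimZ}, $\dim\N=\dim X+\dim Z=2\dim X-\dim\Ru{Q}$. The
\emph{polarized cotangent bundle} is $\widehat{T}=G\itimes{Q}\N$.
Following \cite{V}, we define equivariant morphisms
\[
\begin{CD}
T^{*}X @<{\hat p}<< \widehat{T} @>{\hat q}>> T^{*}Y.
\end{CD}
\]
The first one is $\hat p(g*\alpha)=g\alpha$. For $\alpha\in\N_x$ and
$z=\rho(x)$, define $\hat q(\alpha)\in T^{*}_zY$ by
\begin{equation}\label{q}
\langle\hat q(\alpha),\xi z+d\rho(v)\rangle=
\langle\alpha,\xi x+v\rangle\qquad(\xi\in\g,\ v\in T_xD).
\end{equation}
The vectors $\xi z+d\rho(v)$ exhaust $T_zY$. If such a vector is zero,
then projecting to $G/Q$ shows that $\xi\in\q$. In that case $\xi
x+v\in\Ker d_x\rho=\Ru\q x$, and the right side of \eqref{q} vanishes.
So \eqref{q} defines a $Q$-equivariant morphism $\N\to T^{*}Y|_Z$,
which we extend to $\widehat{T}$ by $G$-equivariance.

A tangent vector to $\widehat{T}$ at $e*\alpha$ is the sum of the
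velocity of some $\xi\in\g$ and a vector tangent to~$\N$. If the latter
projects to $v\in T_xD$, then the two sides of \eqref{q} are the values
of $\hat q^{*}\ell_Y$ and $\hat p^{*}\ell_X$ on this sum. From this,
and from \eqref{q} with $v=0$, we get
\begin{equation}\label{forms}
\hat q^{*}\ell_Y=\hat p^{*}\ell_X,\qquad
\Phi_Y\circ\hat q=\Phi\circ\hat p.
\end{equation}

Note that $\Phi_Y$ maps $T^{*}Y|_Z$ into~$\q$, and that its image
contains $\s^{\perp}\supseteq\ab$. Let $\N^{\pr}\subseteq\N$ and
$\N_Y^{\pr}\subseteq T^{*}Y|_Z$ be the preimages of $\q^{\pr}$ under
the moment maps. They are open and $Q$-stable, and $\N_Y^{\pr}$ is
nonempty.

\begin{proposition}\label{birational}
The map $\hat q:\N^{\pr}\to\N_Y^{\pr}$ is an isomorphism. Hence $\hat
q:\widehat{T}\to T^{*}Y=G\itimes{Q}(T^{*}Y|_Z)$ is birational.
\end{proposition}

\begin{proof}
It is enough to prove bijectivity. Fix $z\in Z$ and $\theta\in
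T^{*}_zZ$. Let $F_Y\subseteq T^{*}_zY$ be the set of extensions
of~$\theta$. Its preimage in $\N$ is
\[
F=\{\alpha\in T^{*}_xX\mid x\in\rho^{-1}(z),\
\alpha|_{T_xD}=\theta\circ d_x\rho\}.
\]
The set $F_Y$ is an affine space of dimension $\dim Y-\dim Z$. The set
$F$ is an affine bundle of rank $\dim X-\dim D$ over $\rho^{-1}(z)$,
which is a $\Ru{Q}$-orbit of dimension $\dim D-\dim Z$. By
\eqref{dimZ}, both $F$ and $F_Y$ are irreducible $\Ru{Q}$-varieties of
dimension $\dim\Ru{Q}$.

The moment maps send $F$ and $F_Y$ into $\mu+\Ru\q$, where $\mu\in\m$
is determined by $(\mu,\xi)=\langle\theta,\xi z\rangle$ for $\xi\in\m$.
The sets $F$ and $F_Y$ with $\mu\in\m^{\pr}$ partition $\N^{\pr}$ and
$\N_Y^{\pr}$. For such~$\mu$, the group $\Ru{Q}$ acts freely on
$\mu+\Ru\q$ by Lemma~\ref{slice}(b), and hence on $F$ and~$F_Y$. All
its orbits there are open, so each of the two sets is a single free
orbit. The equivariant map $\hat q:F\to F_Y$ is therefore bijective.
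\end{proof}

\subsection{}

Put $\widetilde\Sigma=\Phi^{-1}(\m^{\pr})$. The map
\begin{equation}\label{etale}
G\itimes{M}\widetilde\Sigma\longrightarrow T^{*}X,\qquad
g*\alpha\mapsto g\alpha,
\end{equation}
is the base change along $\Phi$ of the map in Lemma~\ref{slice}(a), so
it is \'etale. Hence $\widetilde\Sigma$ is smooth of pure dimension
$2\dim X-2\dim\Ru{Q}$. Its irreducible components are disjoint and
$M$-stable, and $N_G(\ab)$ permutes them.

By Lemma~\ref{slice}(b),
$\N^{\pr}\simeq\Ru{Q}\times(\N\cap\widetilde\Sigma)$. So the locally
closed set $\N\cap\widetilde\Sigma$ is irreducible, and its dimension
is $\dim\N-\dim\Ru{Q}=\dim\widetilde\Sigma$. It is thus open in one
component $\Sigma$ of~$\widetilde\Sigma$. The variety
\[
G\itimes{Q}\N^{\pr}\simeq G\itimes{M}(\N\cap\Sigma)
\]
is dense and open both in $\widehat{T}$ and in $G\itimes{M}\Sigma$, and
$\hat p$ agrees on it with \eqref{etale}.

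Let $N_X$ be the stabilizer of $\Sigma$ in $N_G(\ab)$. The finite group
$\Gamma=N_X/M$ acts freely on $G\itimes{M}\Sigma$ by
$n\cdot(g*\alpha)=gn^{-1}*n\alpha$.

\begin{proposition}\label{galois}
For $\alpha\in\Sigma$, the semisimple part of $\Phi(\alpha)$ is
$\pi\Phi(\alpha)$. The map $\hat p$ is a rational Galois covering with
group~$\Gamma$.
\end{proposition}

\begin{proof}
Every fibre of $\rho$ has the form $mH_c$ with $m\in M$. By
\eqref{conormal}, $\Phi(\N)\subseteq M(\ab+\Ru\rr)$. So
$\Phi(\alpha)-\pi\Phi(\alpha)$ is nilpotent for $\alpha\in\N$, and by
continuity for $\alpha\in\Sigma$. For $\alpha\in\Sigma$ this element
lies in $\m$ and commutes with $\pi\Phi(\alpha)$. The first assertion
follows.

Suppose that $\alpha,\alpha'\in\Sigma$ and $\alpha'=n\alpha$ with $n\in
G$. Taking semisimple parts of the moments, we see that $n$ sends
$\pi\Phi(\alpha)\in\ab^{\pr}$ into~$\ab$. By \eqref{principal}, $n\in
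N_G(\ab)$. The components $n\Sigma$ and $\Sigma$ meet, so $n\in N_X$.
Hence the nonempty fibres of the \'etale map $G\itimes{M}\Sigma\to
T^{*}X$ are exactly the $\Gamma$-orbits.
\end{proof}

\section{The symplectic covering}\label{covering}

\subsection{}

We can now prove the main result.

\begin{theorem}\label{cover}
Let $X$ be any smooth irreducible $G$-variety and $Q$ an adapted
parabolic. Let $Y=G/S\times C$ be the variety of horospheres $g\Ru{Q}c$
$(g\in G$, $c\in C)$. Then
\[
f=\hat p\,\hat q^{-1}:T^{*}Y\dashrightarrow T^{*}X
\]
is a $G$-equivariant symplectic rational Galois covering, and its
Galois group is~$W_X$.
\end{theorem}

\begin{proof}
By Propositions \ref{birational} and~\ref{galois}, $f$ is a
$G$-equivariant rational Galois covering with group~$\Gamma$. By
\eqref{forms}, $f^{*}\ell_X=\ell_Y$, so $f$ is symplectic. It remains
to show that $\Gamma=W_X$.

The formula $\Pi(g*\alpha)=\pi\Phi(\alpha)$ defines a morphism to $\ab$
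both on $\widehat{T}$ and on $G\itimes{M}\Sigma$, and the latter
morphism is $\Gamma$-equivariant. By \eqref{forms}, $\hat q$ identifies
$\Pi$ with the projection
\[
T^{*}Y=\bigl(G\itimes{S}(\ab+\Ru\rr)\bigr)\times T^{*}C
\longrightarrow\ab,\qquad(g*\nu,\theta)\mapsto\pi(\nu).
\]
This projection is surjective with irreducible fibres. Hence
$\Pi^{*}\kk(\ab)$ is algebraically closed in $\kk(\widehat{T})$.

An invariant polynomial $h\in\kk[\g]^G$ depends only on the semisimple
part of its argument. So $h\circ\Phi\circ\hat p=h\circ\Pi$ by
Proposition~\ref{galois}. The ring $\kk[\ab]$ is integrally closed, and
by Chevalley's restriction theorem it is integral over the restrictions
of the polynomials~$h$. Thus the integral closure of $\hat
p^{*}\Phi^{*}\kk[\g]^G$ in $\kk(\widehat{T})$ is $\Pi^{*}\kk[\ab]$.
Passing to $\Gamma$-invariants, we obtain
\begin{equation}\label{invariants}
\hat p^{*}\I=\Pi^{*}\bigl(\kk[\ab]^{\Gamma}\bigr).
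\end{equation}

The covector $\alpha_\lambda$ of \ref{classical} is fixed by~$T_0$. By
Lemma~\ref{roots}(a) it vanishes on $(\Ru\q)_0\,c$, and hence on all of
$\Ru\q c$. So $\alpha_\lambda\in\N$, and
$\Pi(e*\alpha_\lambda)=\lambda$. By \eqref{invariants}, restriction
along $\lambda\mapsto\alpha_\lambda$ maps $\I$ isomorphically onto
$\kk[\ab]^{\Gamma}$. In other words, $\ab\to\Spec\I$ is the quotient
by~$\Gamma$, and $\Gamma=W_X$.
\end{proof}

\begin{remark}\label{standard}
Suppose that $BM$ is a subgroup, and take $Q=BM$. Then $Q\supseteq P$,
so $D=QC$ is open in~$X$, and $Y$ consists of the $G$-translates of the
generic $\Ru{Q}$-orbits. In this case Theorem~\ref{cover} is
\cite[Theorem~4]{T}, and Proposition~\ref{family} is
\cite[Proposition~2]{T}. If moreover $M=L$, as happens for quasiaffine
$X$ \cite[\S3]{K2}, then $Q=P$ and $Y$ is the variety of generic
horospheres. This is the setting of \cite{V}.
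\end{remark}

\subsection{}

We end with two consequences. The first is a form of Knop's description
of the image of the moment map \cite[5.4]{K1}.

\begin{corollary}
$\overline{\Phi(T^{*}X)}=G(\ab+\Ru\rr)$.
\end{corollary}

\begin{proof}
The map $f$ is dominant and $\Phi\circ f=\Phi_Y$. The image of $\Phi_Y$
is $G\s^{\perp}$, which is closed because the parabolic $R$
preserves~$\s^{\perp}$.
\end{proof}

The second contains the refined local structure theorem
\cite[Theorem~3]{T}.

\begin{corollary}
There is a closed $M$-stable subvariety $Z_1\subseteq D$ that $\rho$
maps isomorphically onto $Z\simeq M/(M\cap\Ru{P}^{-})L_0\times C$. If
$Q=BM$, then $Q\itimes{M}Z_1\to X$ is an open embedding.
\end{corollary}

\begin{proof}
Fix $\lambda\in\ab^{\pr}$. The map $(mS,c)\mapsto(m*\lambda,0_c)$,
where $m\in M$ and $0_c\in T^{*}_cC$ is the zero covector, is an
$M$-equivariant section of $\N_Y^{\pr}\to Z$. Composing it with $\hat
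q^{-1}$ and the projection $\N\to D$, we get an $M$-equivariant section
of~$\rho$. Let $Z_1$ be its image.

If $Q=BM$, then $\Ru{Q}\subseteq\Ru{P}$ has trivial stabilizers at the
points of~$C$, and hence acts freely on $D=QC$. So
$Q\itimes{M}Z_1\simeq\Ru{Q}\times Z_1$ maps bijectively onto~$D$, which
is open in $X$ by Remark~\ref{standard}.
\end{proof}

\end{document}
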